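\documentclass[a4paper, reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}

\numberwithin{equation}{section}

\begin{document}

\title{Log-concavity by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $f$-vector of a matroid complex is log-concave, as conjectured by Mason and proved for realisable matroids by Lenz. It consists of one deletion--contraction induction, whose step is a double count and a two-line lemma on bilinear forms. The proof applies to all matroids. In the last section we change one coefficient and obtain ultra-log-concavity.
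\end{abstract}

\subjclass[2020]{Primary: 05A20, 05B35. Secondary: 05E45.}
\keywords{matroid, Mason's conjecture, log-concave sequence, $f$-vector, deletion and contraction}

\maketitle

\section{Introduction}

Consider a matroid $M=(E,\Delta)$ of rank $r$, where $\Delta$ is the complex of independent subsets of the finite set $E$. Write $\Delta_i$ for the family of independent sets with $i$ elements. The numbers $f_i=\abs{\Delta_i}$ make up the \emph{$f$-vector} $(f_0,\ldots,f_r)$ of $\Delta$. Dominic Welsh \cite{welsh} predicted that this sequence is unimodal, and John Mason \cite{mason} that it is \emph{log-concave}:
\begin{equation}
 f_i^2\ge f_{i-1}f_{i+1}\quad\text{for } 1\le i\le r-1 .
\end{equation}
Matthias Lenz \cite{lenz} established this for matroids that are realisable over some field. He deduced it, through an identity of Tom Brylawski, from a theorem of June Huh and Eric Katz \cite{huh-katz} that rests on algebraic geometry. Karim Adiprasito, Huh, and Katz \cite{ahk} removed the realisability assumption by developing a Hodge theory for matroids.

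The purpose of this article is a simple proof of the following known theorem, which contains the theorem of Lenz.

\begin{Theorem}\label{Theorem:Main}
The $f$-vector of every matroid, realisable or not, is log-concave. More precisely,
\begin{equation}\label{eq:Main}
 f_i^2\ \ge\ \Bigl(1+\frac1i\Bigr)f_{i-1}f_{i+1}\quad\text{for } 1\le i\le r-1 .
\end{equation}
\end{Theorem}

We attach a bilinear form to each independent set and sum these forms over the sets of a given size. Then we split the sum according to whether the set contains an element $e$. Both parts turn out to be non-positive on one and the same explicit hyperplane, and this allows an induction. The only facts that we quote are two basic properties of the closure operator.

The inequality \eqref{eq:Main} is due to Huh, Benjamin Schr\"oter, and Botong Wang \cite{hsw}. Mason's strongest conjecture, \emph{ultra-log-concavity}, says that
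\begin{equation}\label{eq:ULC}
 f_i^2\ \ge\ \Bigl(1+\frac1i\Bigr)\Bigl(1+\frac1{f_1-i}\Bigr)f_{i-1}f_{i+1}
 \quad\text{for } 1\le i\le r-1 .
\end{equation}
It was proved by Nima Anari, Kuikui Liu, Shayan Oveis Gharan, and Cynthia Vinzant \cite{alov} using completely log-concave polynomials, and independently by Petter Br\"and\'en and Huh \cite{branden-huh} using Lorentzian polynomials. Swee Hong Chan and Igor Pak \cite{chan-pak,chan-pak-intro} gave a proof based on an eigenvalue argument, the combinatorial atlas. Recently, Yuxian Dong, Yanxin Liu, and Jianxi Mao \cite{dlm} derived it from the Hodge--Riemann relations.

Of these proofs, the one in \cite{alov} is closest to ours, and we take from it the idea of adding two forms that are non-positive on a common hyperplane. The earlier elementary proofs \cite{alov,branden-huh,chan-pak} all establish a general local-to-global theorem with a connectivity hypothesis, and then verify its assumptions for matroids. Deletion and contraction make both steps unnecessary. We also need no calculus, limits, or eigenvalues. A detailed comparison is given in Remark~\ref{Remark:Credit}.

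\subsection*{Organisation of the article}
Section~\ref{Section:Forms} defines the forms. Section~\ref{Section:Induction} carries out the induction and proves Theorem~\ref{Theorem:Main}. Section~\ref{Section:Ultra} is a supplement, in which the same induction yields a sharpening of \eqref{eq:ULC}.

\section{Matroid forms}\label{Section:Forms}

In this section we define a linear and a bilinear form for each independent set. We abbreviate $I\cup\{e\}$ and $I\setminus\{e\}$ to $I+e$ and $I-e$.

The \emph{closure} $\cl(I)$ of $I\in\Delta$ consists of $I$ and all elements $e$ with $I+e\notin\Delta$. We use two standard facts about independent sets $I$ and $J$ (see \cite[Chapter~1]{oxley}).
\begin{enumerate}
 \item[(M1)] If $J\subseteq\cl(I)$, then $\cl(J)\subseteq\cl(I)$.
 \item[(M2)] The distinct sets among $\cl(I+e)\setminus\cl(I)$, for $e\in E\setminus\cl(I)$, form a partition $\Ccal(I)$ of $E\setminus\cl(I)$. This partition depends only on $\cl(I)$.
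\end{enumerate}
The blocks of $\Ccal(I)$ are the parallel classes of the contraction $M/I$. For a list of vectors both facts are evident: $\cl(I)$ consists of the vectors in the span of $I$, and the remaining vectors are grouped by the line that they generate modulo this span.

Let $0$ be a symbol that is not in $E$, and let $V=\R^{E\cup\{0\}}$. We denote the unit vectors of $V$ by $\delta$ (for the coordinate $0$) and $\one_e$ (for $e\in E$). For $A\subseteq E$ and $x\in V$, put $\one_A=\sum_{e\in A}\one_e$ and $x(A)=\sum_{e\in A}x_e$.

\begin{Definition}
For $I\in\Delta$, the linear form $L_I$ and the symmetric bilinear form $B_I$ on $V$ are
\begin{align}
 L_I(x)&=x_0+x(E\setminus\cl(I)),\\
 B_I(x,y)&=L_I(x)L_I(y)-\sum_{C\in\Ccal(I)}x(C)\,y(C).
\end{align}
\end{Definition}

If $e\in\cl(I)$, then $B_I(\one_e,\cdot)=0$. If $e$ lies in the block $C\in\Ccal(I)$, then $B_I(\one_e,y)=L_I(y)-y(C)=L_{I+e}(y)$ by (M2). Hence, for all $A\subseteq E$,
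\begin{equation}\label{eq:Rows}
 B_I(\delta,\cdot)=L_I
 \qquad\text{and}\qquad
 B_I(\one_A,\cdot)=\sum_{a\in A\setminus\cl(I)}L_{I+a}.
\end{equation}

\section{Deletion and contraction}\label{Section:Induction}

In this section we prove Theorem~\ref{Theorem:Main}. We call a symmetric bilinear form $B$ \emph{non-positive} on a subspace if $B(x,x)\le0$ for all $x$ in that subspace. The following lemma lets us pass from one such subspace to another.

\begin{Lemma}\label{Lemma:Switch}
Let $B$ be a symmetric bilinear form that is non-positive on the kernel of a linear form $\lambda$. If $\lambda(v)\ne0$ and $B(v,v)\ge0$, then $B$ is non-positive on the kernel of $B(v,\cdot)$.
\end{Lemma}

\begin{proof}
Let $B(v,x)=0$, and choose $t\in\R$ with $\lambda(x+tv)=0$. Then
$B(x,x)\le B(x,x)+t^2B(v,v)=B(x+tv,x+tv)\le0$.
\end{proof}

For $S\subseteq A\subseteq E$ and $k\ge0$, let
\[
 \Delta_k(S,A)=\{I\in\Delta_k: S\subseteq I\subseteq A\}.
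\]
Deleting an element means removing it from $A$, and contracting it means adding it to $S$. The space $V$ and the forms $B_I$ always remain those of $M$.

\begin{Proposition}\label{Proposition:Key}
Let $\Fcal=\Delta_k(S,A)$ and $B=\sum_{I\in\Fcal}B_I$. Then $B$ is non-positive on the kernel of $B(\delta,\cdot)$.
\end{Proposition}

\begin{proof}
We use induction on $\abs{\Fcal}$. If $\Fcal$ is empty, then $B=0$.

Suppose first that all $I\in\Fcal$ have the same closure. Then the forms $L_I$ coincide. So $B(\delta,x)=\sum_{I\in\Fcal}L_I(x)=0$ forces $L_I(x)=0$, and thus $B_I(x,x)=-\sum_{C}x(C)^2\le0$, for every $I\in\Fcal$.

Otherwise, by (M1), there are $I',I''\in\Fcal$ and an element $e\in I''\setminus\cl(I')$. Note that $e\in A\setminus S$. The family $\Fcal$ is the disjoint union of
\[
 \Fcal'=\Delta_k(S,A-e)\ni I'
 \qquad\text{and}\qquad
 \Fcal''=\Delta_k(S+e,A)\ni I''.
\]
Both are smaller than $\Fcal$, so the induction hypothesis applies to the two parts of the corresponding decomposition $B=B'+B''$. Put
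\[
 \Gcal=\Delta_{k+1}(S+e,A),\qquad \ell=\sum_{J\in\Gcal}L_J,\qquad c=k-\abs{S}.
\]
We have $\ell(\delta)=\abs{\Gcal}>0$ because $I'+e\in\Gcal$, and $c>0$ because $S+e\subseteq I''$. By \eqref{eq:Rows},
\begin{equation}\label{eq:Common}
 B'(\one_e,\cdot)=\ell
 \qquad\text{and}\qquad
 B''(\one_A,\cdot)=c\,\ell .
\end{equation}
Indeed, each $J\in\Gcal$ can be written as $I+e$ with $I\in\Fcal'$ in exactly one way. It can be written as $I+a$ with $I\in\Fcal''$ in exactly $c$ ways, one for each $a\in J\setminus(S+e)$.

It follows from \eqref{eq:Common} that $B'(\delta,\one_e)$ and $B''(\delta,\one_A)$ are positive. Also, $B'(\one_e,\one_e)$ and $B''(\one_A,\one_A)$ are non-negative, since $\ell$ has non-negative coefficients. We may therefore apply Lemma~\ref{Lemma:Switch} to $B'$ with $\lambda=B'(\delta,\cdot)$ and $v=\one_e$, and to $B''$ with $\lambda=B''(\delta,\cdot)$ and $v=\one_A$. This shows that $B'$ and $B''$ are both non-positive on $\ker\ell$. Hence so is their sum $B$. As $\ell(\delta)>0$ and $B(\delta,\delta)\ge0$, the lemma with $\lambda=\ell$ and $v=\delta$ completes the induction.
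\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Main}]
Apply Proposition~\ref{Proposition:Key} to $\Fcal=\Delta_{i-1}=\Delta_{i-1}(\emptyset,E)$. By \eqref{eq:Rows}, $B_I(\delta,\delta)=1$, while $B_I(\delta,\one_E)$ and $B_I(\one_E,\one_E)$ count the ways of extending $I$ to an independent set by one element and by an ordered pair of elements, respectively. Hence
\begin{equation}\label{eq:Values}
 B(\delta,\delta)=f_{i-1},\qquad B(\delta,\one_E)=if_i,\qquad B(\one_E,\one_E)=i(i+1)f_{i+1}.
\end{equation}
The vector $x=f_{i-1}\one_E-if_i\,\delta$ satisfies $B(\delta,x)=0$, so
\[
 0\ge B(x,x)=if_{i-1}\bigl((i+1)f_{i-1}f_{i+1}-if_i^2\bigr).
\]
Since $f_{i-1}>0$, this is \eqref{eq:Main}.
\end{proof}

\begin{Remark}\label{Remark:Credit}
Several ingredients come from earlier work. Up to normalisation, our forms are Hessians of the kind studied in \cite{alov,branden-huh}, and their description by parallel classes appears in the proof of \cite[Lemma~4.2]{alov}. Lemma~\ref{Lemma:Switch} is standard linear algebra, a variant of part of \cite[Lemma~2.1]{alov}. The use of a common hyperplane to add two forms is the idea of \cite[Lemma~3.3]{alov}.

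In \cite{alov}, this idea is used to sum the partial derivatives of a polynomial one at a time, in an order supplied by an indecomposability hypothesis. That induction on the variables sits inside an induction on the degree, which has to cover all iterated derivatives in non-negative directions and requires passing to limits. The inequalities are then extracted by a substitution and a result of Gurvits.

What we contribute is the splitting $\Fcal=\Fcal'\cup\Fcal''$ together with the identity \eqref{eq:Common}. We have not found this induction in the literature. It involves only the finitely many families $\Delta_k(S,A)$. It needs no connectivity argument, because whenever no suitable element $e$ exists, all summands are equal and the claim is immediate.
\end{Remark}

\begin{Example}
Take the uniform matroid $U_{3,4}$ on $\{1,2,3,4\}$, with $\Fcal=\Delta_1$ and $e=4$. Write $s=x_1+x_2+x_3$ and $p=x_1^2+x_2^2+x_3^2$. The induction hypothesis concerns the two different hyperplanes $3x_0+2s+3x_4=0$ and $x_0+s=0$. The common hyperplane is $\ell(x)=3x_0+2s=0$, and on it
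\[
 B'(x,x)=-p-\tfrac13s^2\le0,\qquad B''(x,x)=\tfrac19s^2-p\le0 .
\]
\end{Example}

\section{Parallel classes and ultra-log-concavity}\label{Section:Ultra}

In this section we observe that the induction leaves room to increase the coefficient of $x_0y_0$ in $B_I$. Let $m(I)=\abs{\Ccal(I)}$. If $\abs{I}\le r-2$, then $M/I$ has rank at least two, so $m(I)\ge2$.

\begin{Proposition}\label{Proposition:Average}
For every matroid of rank $r$ and $1\le i\le r-1$,
\begin{equation}\label{eq:Average}
 f_i^2\ \ge\ \Bigl(1+\frac1i\Bigr)f_{i+1}\sum_{I\in\Delta_{i-1}}\Bigl(1+\frac1{m(I)-1}\Bigr).
\end{equation}
\end{Proposition}

\begin{proof}
We claim that Proposition~\ref{Proposition:Key} remains true for $k=i-1$ if $B_I$ is replaced by
\[
 \tilde B_I(x,y)=B_I(x,y)+\frac{x_0y_0}{m(I)-1}.
\]
The inductive step is unchanged: the new term does not affect \eqref{eq:Common}, and it only increases $B(\delta,\delta)$.

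If all $I\in\Fcal$ have the same closure, then the forms $\tilde B_I$ coincide, so it suffices to consider one of them. Let $\tilde B_I(\delta,x)=0$, and write $m=m(I)$ and $t=L_I(x)$. Then $x_0=-(m-1)t$ and $\sum_Cx(C)=t-x_0=mt$. Therefore
\[
 \tilde B_I(x,x)=mt^2-\sum_{C\in\Ccal(I)}x(C)^2=-\sum_{C\in\Ccal(I)}\bigl(x(C)-t\bigr)^2\le0,
\]
which proves the claim.

Now let $\tilde B=\sum_{I\in\Delta_{i-1}}\tilde B_I$. The last two values in \eqref{eq:Values} stay the same, and $g=\tilde B(\delta,\delta)>0$ is the sum in \eqref{eq:Average}. The vector $x=g\one_E-if_i\,\delta$ satisfies $\tilde B(\delta,x)=0$, so $0\ge\tilde B(x,x)=ig\bigl((i+1)gf_{i+1}-if_i^2\bigr)$.
\end{proof}

\begin{Corollary}[\cite{alov,branden-huh}]
The $f$-vector of every matroid satisfies \eqref{eq:ULC}.
\end{Corollary}

\begin{proof}
For $I\in\Delta_{i-1}$, the blocks of $\Ccal(I)$ are disjoint non-empty sets of non-loops outside $I$. Hence $m(I)-1\le f_1-i$. Insert this into \eqref{eq:Average}.
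\end{proof}

\begin{Remark}
Replacing each $m(I)$ in \eqref{eq:Average} by its maximum over $\Delta_{i-1}$ gives the refined inequality of Chan and Pak \cite[Theorem~1.4]{chan-pak}, who introduced this parameter. The number of parallel classes of each individual contraction also occurs in the weighted inequality of \cite{dlm}.
\end{Remark}

\end{document}
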